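\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Parking on an arbitrary Galton--Watson tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Independent and identically distributed numbers of cars arrive at the vertices of a Galton--Watson tree. Each vertex holds one car, and the others drive towards the root in search of a space. Let $X$ be the number of cars which visit the root. Goldschmidt and Przykucki found the law of $X$ for a critical Poisson tree with Poisson arrivals. We find it for arbitrary offspring and arrival distributions, with no moment or regularity assumptions. In particular, we locate the phase transition on every supercritical tree, which had been done for the binary tree and for geometric offspring distributions. We then turn to critical trees conditioned to have $n$ vertices, and find the asymptotic probability that all cars park in each of the three phases. If both distributions have finite third moments, this probability is of order $n^{-1/6}$ throughout the critical window, and the number of cars which fail to park, rescaled by $n^{1/3}$, has a universal limit law with an explicit density. The third moments are necessary for the exponent $1/6$.
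\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a finite rooted tree with room for one car at each vertex. A car starts from a given vertex, drives towards the root and stops at the first vacant vertex it meets, which may be its starting point. If it meets none, it is \emph{lost}. Neither the final set of occupied vertices nor the number of lost cars depends on the order in which the cars move. On a path, this is the model of hashing due to Konheim and Weiss~\cite{KW}. On a random tree there is a phase transition, discovered by Lackner and Panholzer~\cite{LP}.

\begin{thm}[\cite{LP}; see also \cite{GP}]\label{thm:LP}
Let $\lfloor\alpha n\rfloor$ cars start from independent uniform vertices of a uniform rooted labelled tree on $n$ vertices. As $n\to\infty$, the probability that no car is lost tends to $\sqrt{1-2\alpha}/(1-\alpha)$ if $\alpha\le1/2$, and to $0$ if $\alpha>1/2$.
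\end{thm}

Lackner and Panholzer also found the rate of decay, which at $\alpha=1/2$ is of order $n^{-1/6}$. Goldschmidt and Przykucki~\cite{GP} explained the transition by studying a Galton--Watson tree with $\Po(1)$ offspring and $\Po(\alpha)$ arrivals at each vertex. Their main theorem gives the generating function of the number of cars visiting the root. It follows one branch of the Lambert W-function when $\alpha\le1/2$, and changes branch when $\alpha>1/2$.

Other special cases were treated by Jones~\cite{Jones}, Chen and Goldschmidt~\cite{CG} and Panholzer~\cite{Panholzer}. Curien and H\'enard~\cite{CH} proved a conjecture from~\cite{GP} by locating the transition on all critical trees of finite variance. Contat~\cite{Contat,ContatFrozen} allowed the arrivals to depend on the degrees, and proved large deviation estimates. The critical window was described by Contat and Curien~\cite{CC} for uniform labelled trees with uniform arrivals, where the number of lost cars is of order $n^{1/3}$. To our knowledge, neither this exponent nor the exponent $1/6$ has been established for general distributions.

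On supercritical trees, the existence of a transition was shown in~\cite{GP}, and bounds on it were given there and by Bahl, Barnet and Junge~\cite{BBJ}. It has been located exactly for the infinite binary tree, by Aldous, Contat, Curien and H\'enard~\cite{ACCH}, and for geometric offspring distributions, by Chen and Contat~\cite{ChenContat}. Both proofs use an explicit enumeration of fully parked trees (see also~\cite{Chen}).

In this paper we locate the transition on every supercritical tree, extend the main theorem of~\cite{GP} to arbitrary distributions, and show that the behaviour of the number of lost cars in the critical window is universal.

\subsection{The model}
Let $T$ be a Galton--Watson tree with offspring distributed as $N$. Independently of $T$, let independent numbers $P(u)$ of cars, distributed as $P$, arrive at its vertices $u$. Write
\[
f(h)=\E{h^N},\qquad g(s)=\E{s^P},\qquad \lambda=\E{N},\qquad \alpha=\E{P},\qquad \beta=\E{P(P-1)}.
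\]
These moments may be infinite. We assume throughout that
\[
\Prob{N\ge2}>0,\qquad \Prob{P\ge2}>0,\qquad \Prob{P=0}>0,
\]
since otherwise the tree is a path, or no car moves, or every vertex is filled by one of its own cars.

Let $X_k(u)$ be the number of cars which visit $u$ when only those arriving in generations $0,\dots,k$ are present. This increases to a limit $X(u)\in[0,\infty]$ as $k\to\infty$, and
\begin{equation}\label{eq:rde}
X(u)=P(u)+\sum_{u'\text{ child of }u}(X(u')-1)^+.
\end{equation}
Write $X_k$ and $X$ for the values at the root, and $Y=(X-1)^+$ for the number of lost cars. Set
\[
p=\Prob{X=0},\qquad H(s)=\E{s^Y;\,X<\infty}.
\]
By \eqref{eq:rde},
\begin{equation}\label{eq:H}
\E{s^X;\,X<\infty}=sH(s)+p(1-s)=g(s)f(H(s)),\qquad 0\le s\le 1.
\end{equation}
In particular $H(1)=f(H(1))$, so $H(1)$ is either $1$ or the extinction probability $q$. Thus either $X<\infty$ almost surely, or $X=\infty$ almost surely on non-extinction. Equation \eqref{eq:H} does not say which, and does not by itself give the value of $p$.

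\subsection{Main results}
Our first theorem decides between the two alternatives.

\begin{thm}\label{thm:criterion}
Suppose that $1<\lambda\le\infty$. Let $\cR$ be the set of pairs $(s,h)\in(1,\infty)^2$ such that
\begin{equation}\label{eq:R}
g(s)f'(h)\le s\qquad\text{and}\qquad \bigl(g(s)-(s-1)g'(s)\bigr)f(h)\ge h,
\end{equation}
all terms being finite. Then $X<\infty$ almost surely if and only if $\cR\neq\emptyset$. In that case $\cR$ contains a point where both inequalities are equalities, and $\E{s^X}<\infty$ for some $s>\lambda$.
\end{thm}

The second gives the law of $X$ in all cases. Let
\[
F(s,h)=\frac{g(s)f(h)-sh}{1-s}.
\]
For $s\in(0,1)$, the value $H(s)$ is one of the at most two roots $h\in[0,1]$ of $F(s,h)=p$.

\begin{thm}\label{thm:law}
Let $0<\lambda\le\infty$.
\begin{enumerate}
\item If $\lambda>1$ and $\cR\ne\emptyset$ then
\[
p=\min_{(s,h)\in\cR}\bigl(h-g'(s)f(h)\bigr),
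\]
and $H(s)$ is the largest root for all $s\in(0,1)$.
\item In all other cases,
\begin{equation}\label{eq:minimax}
p=\sup_{0\le s<1}\ \min_{0\le h\le1}F(s,h).
\end{equation}
If $p=0$ then $X=\infty$ almost surely. If $p>0$ then the supremum is attained at no more than one point $\sigma$; put $\sigma=1$ if it is not attained. Then $H(s)$ is the largest root for $0<s<\sigma$ and the smallest root for $\sigma<s<1$.
\end{enumerate}
\end{thm}

So the change of branch seen in~\cite{GP,Jones} is a general phenomenon, and it occurs at a saddle point of $F$. Before going on, let us apply Theorem~\ref{thm:criterion} to two natural families.

\begin{cor}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item If $N\sim\Po(\lambda)$ with $\lambda>1$ and $P\sim\Po(\alpha)$, then $X<\infty$ almost surely if and only if
\[
\alpha<\frac12\qquad\text{and}\qquad \frac1{4\alpha}-\alpha+\log(2\alpha)\ge\lambda-1-\log\lambda.
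\]
\item On the infinite $d$-ary tree, $d\ge2$, we have $X<\infty$ almost surely if and only if
\[
s\left(1-(s-1)\frac{g'(s)}{g(s)}\right)\ge d\quad\text{for some }s>1.
\]
\end{enumerate}
\end{cor}

\begin{proof}
In both cases we choose $h$ to give equality in the first condition of \eqref{eq:R}. In (2) this means $h^{d-1}=s/(dg(s))$. The second condition becomes the stated one, and it forces $h>1$.

In (1) it means $\lambda(h-1)=\log(m/\lambda)$, where $m=se^{-\alpha(s-1)}$. The second condition becomes $D(s)\ge\lambda-\log\lambda$, where $D(s)=s(1-\alpha(s-1))-\log m$. We have $D(1)=1$ and $D'(s)=(s-1)(s^{-1}-2\alpha)$. So there is no solution $s>1$ if $\alpha\ge1/2$, and otherwise the best choice is $s=1/(2\alpha)$, which gives the stated inequality. For this choice $m>1$ and $m-\log m>D(s)$, so the inequality implies $m>\lambda$, that is, $h>1$.
\end{proof}

For example, the threshold for $\Po(\alpha)$ arrivals on the $d$-ary tree is $(\sqrt d-\sqrt{d-1})^2$. If instead $\Prob{P=2}=\alpha/2=1-\Prob{P=0}$, as in~\cite{GP,BBJ}, then the threshold $\alpha_c$ satisfies
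\[
\frac{\alpha_c}{2-\alpha_c}=\max_{s>d}\frac{s-d}{s^2(s+d-2)},
\]
so that $\alpha_c\sim(5\sqrt5-11)d^{-2}$ as $d\to\infty$. For $d=2$ we recover the values $3-2\sqrt2$ and $1/14$ from~\cite{ACCH}.

We now turn to the setting of Theorem~\ref{thm:LP}. Suppose that $\lambda=1$, that $N$ has finite variance $\Sigma^2$, and that the greatest common divisor of its support is $1$. Let $T_n$ be $T$ conditioned to have $n$ vertices, let $Y_n$ be the number of cars lost from $T_n$, and let $A_n=\{Y_n=0\}$. Put
\[
\kappa=\alpha+\Sigma\sqrt\beta,\qquad \Theta=(1-\alpha)^2-\Sigma^2\beta.
\]
The transition found by Curien and H\'enard~\cite{CH} is at $\kappa=1$. When $\kappa\le1$, the equation $g(0)f(w_*)=1-\alpha$ has a unique solution $w_*\in(0,1)$, which turns out to be $\Prob{X\le 1}$. We then set
\[
\omega=g(0)f'(w_*),\qquad v=\frac{1-\alpha}{\Sigma^2},\qquad \gamma=g'''(1)+3\beta v+3\alpha\Sigma^2v^2+f'''(1)v^3.
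\]

\begin{thm}\label{thm:phases}
Under these assumptions, the following hold as $n\to\infty$.
\begin{enumerate}
\item If $\kappa<1$ then $\Prob{A_n}\to\sqrt\Theta/\omega$.
\item If $\kappa=1$ and both $N$ and $P$ have finite third moments, then
\[
\Prob{A_n}\sim\frac{\sqrt{2\pi}\,\Sigma\,(\gamma/3)^{1/3}}{\Gamma(1/3)\,\omega}\,n^{-1/6}.
\]
If $\kappa=1$ and either third moment is infinite, then $\limsup n^{1/6}\Prob{A_n}=\infty$.
\item If $1<\kappa\le\infty$ then $\Prob{A_n}\sim Cn^{-1}x_c^{-n}$ for constants $C>0$ and $x_c>1$.
\end{enumerate}
\end{thm}

The constant $x_c$ is identified in Section~\ref{sec:phases}. Case (1) can also be deduced from~\cite{CH} by the random walk argument of~\cite{GP}, and is included for completeness. The first assertion of case (2) is the special case $t=0$ of our last theorem. With $\Ai$ denoting the Airy function, let
\[
\Psi_t(y)=e^{2t^3/3-4ty}\bigl(t\,\Ai(t^2+2y)-\Ai'(t^2+2y)\bigr).
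\]

\begin{thm}\label{thm:window}
Suppose that $\kappa=1$ and that $N$ and $P$ have finite third moments, and put $\ell_n=(\gamma n)^{1/3}$. Let the arrivals on $T_n$ be distributed as $P^{(n)}$, where $P^{(n)}\to P$ in distribution and $\E{(P^{(n)})^3}\to\E{P^3}$. Let $\Theta_n$ be the value of $\Theta$ for $P^{(n)}$, and suppose that
\[
\frac{\ell_n\Theta_n}{2\gamma\Sigma^2}\to t\in\mathbb{R}.
\]
Then
\[
n^{1/6}\,\Prob{A_n}\to\frac{\sqrt{2\pi}\,\Sigma\,\gamma^{1/3}}{\omega}\,\Psi_t(0),
\]
and $Y_n/\ell_n$ converges in distribution to the law with density $\sqrt{6/y}\;\Psi_t(y)$ on $(0,\infty)$.
\end{thm}

The limit law depends on $N$ and $P^{(n)}$ only through $t$. At $t=0$ its density is $-\sqrt{6/y}\,\Ai'(2y)$.

Our starting point is the decomposition into fully parked trees used in~\cite{ACCH,ChenContat}. We apply to it the kernel method of Bousquet-M\'elou and Jehanne~\cite{BMJ}, in the form of a system of equations with non-negative coefficients, an idea due to Drmota, Noy and Yu~\cite{DNY}. We never solve this system. Instead we use convexity along line segments to decide which of its solutions is the right one, and this is why no hypotheses on $f$ and $g$ are needed.

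In Section~\ref{sec:GW} we prove Theorems~\ref{thm:criterion} and~\ref{thm:law}, and in Section~\ref{sec:cond} we prove Theorems~\ref{thm:phases} and~\ref{thm:window}. Section~\ref{sec:gen} contains some extensions, including one to a fixed number of cars.

\section{Parking on a Galton--Watson tree}\label{sec:GW}

Write $\Phi(s,h)=g(s)f(h)$. The subscripts $s$ and $h$ denote partial derivatives. Note that $\Phi_{ss}$, $\Phi_{hh}$ and $\Phi_{ssh}$ are strictly positive when $s,h>0$.

\subsection{Fully parked trees}
The \emph{cluster of the root} is the set of vertices $u$ such that $X(\cdot)\ge1$ at $u$ and at all of its ancestors. The following lemma, and the idea of its proof, come from~\cite{ACCH,ChenContat}.

\begin{lemma}\label{lem:cluster}
Almost surely, if $X<\infty$ then the cluster of the root is finite.
\end{lemma}

\begin{proof}
Let $C_k$ be the cluster defined using $X_k$. These finite sets increase to the cluster of the root. Let $E_k$ be the event that $C_k$ meets generation $k$.

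We claim that $C_k\ne C_{k-1}$ implies $E_k$. Indeed, some $u\in C_k$ then has $X_k(u)>X_{k-1}(u)$. If $u$ is not in generation $k$, it has a child $u'$ with $(X_k(u')-1)^+>(X_{k-1}(u')-1)^+$. This child is in $C_k$ and has the same property as $u$, so by iterating we reach generation $k$. Hence if the cluster is infinite then infinitely many $E_k$ occur.

Now condition on generations $0,\dots,k$ and their arrivals. On $E_k$, choose a vertex of $C_k$ in generation $k$. With probability at least $\Prob{N\ge1}\Prob{P\ge2}$ it has a child at which two or more cars arrive, and then $X_{k+1}>X_k$. By the conditional Borel--Cantelli lemma, $X=\infty$ almost surely on the event that infinitely many $E_k$ occur.
\end{proof}

A \emph{fully parked tree} is a finite ordered rooted tree in which some non-root leaves are declared empty, and the other vertices are assigned numbers of cars in such a way that all of them end up occupied. Give weight $y$ to each empty leaf, and weight $x\,\Prob{N=i}\Prob{P=j}$ to each other vertex with $i$ children and $j$ arrivals. Give a further factor $s$ for each lost car, and let $Z=Z(x,y,s)$ be the total weight of all fully parked trees. Decomposing at the root, we get
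\begin{equation}\label{eq:tutte}
sZ+L=x\Phi(s,y+Z),\qquad\text{where }L=L(x,y)=x\Phi(0,y+Z(x,y,0)).
\end{equation}
These are formal power series with non-negative coefficients. Identities between such series remain true, with values in $[0,\infty]$, when we substitute non-negative numbers for the variables.

\begin{lemma}\label{lem:kernel}
There are power series $S(x,y)$ and $W(x,y)=Z(x,y,S)$ with non-negative coefficients such that, with $\Phi$ and its derivatives evaluated at $(S,y+W)$,
\begin{equation}\label{eq:system}
S=x\Phi_h,\qquad W=x\Phi_s,\qquad L+SW=x\Phi,\qquad \partial_yL=S,\qquad\partial_xL=\Phi.
\end{equation}
Moreover, for real $x,y\ge0$:
\begin{enumerate}
\item[(a)] if $0\le s<S$ then $x\Phi_h(s,y+Z(x,y,s))>s$;
\item[(b)] if $s,z\ge0$ satisfy $x\Phi_h(s,y+z)\le s$ and $x\Phi_s(s,y+z)\le z$, then $S\le s$ and $W\le z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterate the map $s\mapsto x\Phi_h(s,y+Z(x,y,s))$, starting from $0$. The iterates increase coefficientwise, and each step fixes one more power of $x$. So they converge to a formal fixed point $S$. Now differentiate \eqref{eq:tutte} with respect to $s$, $y$ and $x$ in turn, and put $s=S$. Each time the derivative of $Z$ cancels, and we obtain the second, fourth and fifth identities. The third is \eqref{eq:tutte} itself.

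In the same way, $(S,W)$ is the increasing limit of the iterates of $(s,z)\mapsto(x\Phi_h,x\Phi_s)(s,y+z)$ from $(0,0)$. By monotone convergence, both iterations also converge numerically. The iterates of an increasing map from the origin stay below any point which the map does not increase. This gives (a) and (b).
\end{proof}

For the rest of this section we take $x=1$ and omit it from the notation. If $1\le X<\infty$, then the cluster of the root, together with the children of its vertices, is a fully parked tree. Its empty leaves are the roots of independent subtrees in which $X(\cdot)=0$. Lemma~\ref{lem:cluster} and the identity $p=g(0)f(H(0))$ therefore give
\begin{equation}\label{eq:fixed}
H(s)=p+Z(p,s),\qquad L(p)=p.
\end{equation}
If $p=0$ then $\Prob{N=0}=0$. In that case every fully parked tree of positive weight has an empty leaf, so $H\equiv0$ and $X=\infty$ almost surely. If $p>0$ then $\Prob{2\le X<\infty}\ge\Prob{P\ge2}f(p)>0$, so $H$ is strictly increasing.

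\subsection{The choice of branch}
For $y\ge0$, define
\[
K^y(s,h)=\Phi(s,h)-sh-y(1-s).
\]
By \eqref{eq:system}, whenever $(S(y),y+W(y))$ is finite it is a stationary point of $K^y$, and the value there is $L(y)-y$. We write $K=K^p$, so that $K(s,H(s))=0$. We also write
\[
B(s)=\Phi_h(s,H(s)),\qquad \sigma=S(p),\qquad \eta=p+W(p)=H(\sigma).
\]
Thus $K_h(s,H(s))=B(s)-s$, and the sign of this quantity tells us which root $H(s)$ is. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:below}
B(s)>s\ \text{ for }0\le s<\sigma,\qquad B(\sigma)=\sigma.
\end{equation}

\begin{lemma}\label{lem:branch}
Suppose that $p>0$. Then $\sigma$ and $\eta$ are finite and positive, and $K$, $K_s$ and $K_h$ vanish at $(\sigma,\eta)$. If $\sigma<1$ then $B(s)<s$ for $\sigma<s<1$, and $\Phi_{sh}+\sqrt{\Phi_{ss}\Phi_{hh}}<1$ at $(\sigma,\eta)$.
\end{lemma}

\begin{proof}
Since $L(p)<\infty$ and $L'=S$, we have $S(y)<\infty$ for $y<p$. Choose $j\ge2$ with $\Prob{P=j}>0$. Then $S(y)\ge\Prob{P=j}S(y)^jf'(y)$, so $S(y)$ stays bounded as $y\uparrow p$, and $\sigma<\infty$. Since $\sigma=g(\sigma)f'(\eta)\ge g(0)f'(\eta)$ and $f'$ is unbounded, we get $\eta<\infty$ and $\sigma>0$. The stationary value is $L(p)-p=0$.

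Now let $\sigma<s<1$, and set
\[
\phi(\theta)=K\bigl(\sigma+\theta(s-\sigma),\ \eta+\theta(H(s)-\eta)\bigr),\qquad 0\le\theta\le1.
\]
Both components of the direction are positive, so $\phi'''>0$. Also $\phi(0)=\phi'(0)=\phi(1)=0$. Thus $\phi'$ is strictly convex, vanishes at $0$ and has integral zero. It follows that $\phi''(0)<0$ and $\phi'(1)>0$.

The first inequality says that $\Phi_{ss}e_1^2+\Phi_{hh}e_2^2<2(1-\Phi_{sh})e_1e_2$ at $(\sigma,\eta)$ for some $e_1,e_2>0$, which gives the last assertion. For the second, differentiating $K(s,H(s))=0$ gives $K_s=-H'(s)K_h$ at $(s,H(s))$. Hence
\[
0<\phi'(1)=\bigl(B(s)-s\bigr)\bigl(H(s)-H(\sigma)-(s-\sigma)H'(s)\bigr).
\]
The second factor is at most $0$ because $H$ is convex, so $B(s)<s$.
\end{proof}

The next lemma turns a point of $\cR$ into information about $L$.

\begin{lemma}\label{lem:barrier}
Suppose that $\lambda>1$ and $(s,h)\in\cR$, and let $y=h-g'(s)f(h)$. Then $y>0$, the values $S(y)$, $W(y)$ and $L(y)$ are finite, $L(y)\ge y$ and $S(y)>1$.
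\end{lemma}

\begin{proof}
By convexity, $f(h)\le1+(h-1)f'(h)$ and $g(s)\le1+(s-1)g'(s)$. Together with \eqref{eq:R}, these give
\[
(s-1)g'(s)f(h)\le g(s)f(h)-h\le g(s)+(h-1)s-h\le(s-1)\bigl(g'(s)+h-1\bigr).
\]
So $g'(s)(f(h)-1)\le h-1$. This inequality says that $y\ge1-g'(s)$. Since $f(h)-1\ge\lambda(h-1)$, it also gives $g'(s)\le1/\lambda<1$. Hence $y>0$.

By Lemma~\ref{lem:kernel}(b), the point $(s_0,h_0)=(S(y),y+W(y))$ satisfies $s_0\le s$ and $h_0\le h$. Consider the segment $I$ from $(s_0,h_0)$ to $(s,h)$. The functions $K^y_s$ and $K^y_h$ are convex along $I$, vanish at its start and are at most $0$ at its end. They are therefore at most $0$ on all of $I$, and $K^y$ is non-increasing along $I$. At the end of $I$ we have
\[
K^y(s,h)=\Phi(s,h)-(s-1)\Phi_s(s,h)-h\ge0.
\]
So $K^y\ge0$ on $I$, and in particular $L(y)-y=K^y(s_0,h_0)\ge0$.

Suppose that $s_0\le1$. Then $I$ contains a point $(1,h_1)$, and $K^y_h\le0$ there means that $f'(h_1)\le1$. As $\lambda>1$, there is $h_2<1$ with $f'(h_2)>1$ and $f(h_2)<h_2$. We have $h_1<h_2<h$, so $I$ contains a point $(s_2,h_2)$ with $s_2\ge1$. The convex function $K^y(\cdot,h_2)$ has non-positive derivative at $s_2$. Therefore
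\[
f(h_2)-h_2=K^y(1,h_2)\ge K^y(s_2,h_2)\ge0,
\]
which is a contradiction.
\end{proof}

\subsection{The phase transition and the law of \texorpdfstring{$X$}{X}}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose first that $X<\infty$ almost surely. Then $p>0$, $H(1)=1$ and $B(1)=\lambda>1$. If $\sigma\le1$, then \eqref{eq:below} or Lemma~\ref{lem:branch} would give $B(1)\le1$. So $\sigma>1$ and $\eta=H(\sigma)>1$. The equations $K=K_s=K_h=0$ at $(\sigma,\eta)$ say that both inequalities in \eqref{eq:R} are equalities there, and that
\begin{equation}\label{eq:attained}
p=\eta-g'(\sigma)f(\eta).
\end{equation}
Moreover $\sigma=g(\sigma)f'(\eta)>\lambda$ and $\E{\sigma^Y}=\eta<\infty$.

Conversely, let $(s,h)\in\cR$, take $y$ as in Lemma~\ref{lem:barrier}, and suppose for a contradiction that $H(1)=q<1$. Then $B(1)=f'(q)<1$, so $S(p)<1<S(y)$ by \eqref{eq:below}. Hence $p<y$, and $L$ lies below the diagonal just to the right of $p$. Since $L(y)\ge y$, there is $y^*\in(p,y]$ with $L(y^*)=y^*$. By convexity, $S(y^*)=L'(y^*)\ge1$.

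Let $H^*(u)=y^*+Z(y^*,u)$. This series has non-negative coefficients, and $H^*(1)\le y^*+W(y^*)<\infty$. By \eqref{eq:tutte},
\begin{equation}\label{eq:star}
uH^*(u)+y^*(1-u)=g(u)f(H^*(u)).
\end{equation}
So $H^*(1)$ is a fixed point of $f$. Since $S(y^*)\ge1$, Lemma~\ref{lem:kernel} gives $f'(H^*(1))\ge1$, and so $H^*(1)=1$. Thus $H^*$ is the generating function of a finite random variable $Y^*$. Let $X^*=P+\sum_{i=1}^NY_i^*$, where the $Y_i^*$ are independent copies of $Y^*$. Equation \eqref{eq:star} says that $(X^*-1)^+$ has the law of $Y^*$. By induction on $k$, each $X_k$ is stochastically dominated by $X^*$. Hence $X<\infty$ almost surely, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
In case (1) we have just seen that $\sigma>1$, so the choice of root follows from \eqref{eq:below}. Let $y=h-g'(s)f(h)$ with $(s,h)\in\cR$. By Lemma~\ref{lem:barrier}, $L(y)\ge y$ and $L'>1$ on $[y,\infty)$, so $L$ has no fixed point greater than $y$. Thus $p\le y$, and equality is attained by \eqref{eq:attained}.

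Now consider case (2), and write $m(s)=\min_{0\le h\le1}F(s,h)$. Since $F(s,H(s))=p$, we have $m(s)\le p$. If $p=0$ then $m(0)=0$ and we are done, so suppose that $p>0$. Note that $K=(1-s)(F-p)$ is convex in $h$, and that $0<H(s)<1$ for $s\in[0,1)$. By \eqref{eq:below} and Lemma~\ref{lem:branch}, $K_h(s,H(s))$ is positive, zero or negative according as $s<\sigma$, $s=\sigma$ or $s>\sigma$. This identifies the root, and shows that $m(s)=p$ if and only if $s=\sigma$. The proof is complete if $\sigma<1$.

If $\sigma\ge1$ then $f'(H(1))=B(1)\ge1$, which in case (2) forces $\lambda=1$. Then $B(1)=1$, so $\sigma=\eta=1$, and $K_s(1,1)=0$ gives $p=1-\alpha$. It remains to check that
\begin{equation}\label{eq:liminf}
p\ge\liminf_{s\uparrow1}m(s)\ge1-\alpha\qquad\text{whenever }\lambda=1\text{ and }\alpha<1.
\end{equation}
Let $h_s$ attain $m(s)$. Any limit point of $h_s$ as $s\uparrow1$ minimises $f(h)-h$, so $h_s\to1$. Since $f(h)\ge h$, we have $m(s)\ge h_s(g(s)-s)/(1-s)\to1-\alpha$, as required.
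\end{proof}

\section{Parking on a conditioned critical tree}\label{sec:cond}

We now work under the assumptions of Theorem~\ref{thm:phases}. We shall use two standard facts. The first is the estimate
\begin{equation}\label{eq:size}
\Prob{|T|=n}\sim\frac{n^{-3/2}}{\Sigma\sqrt{2\pi}}.
\end{equation}
The second is the transfer theorem~\cite[Section VI.3]{FS}. Suppose that a power series extends analytically to a domain $\{|x|<x_c+\rho,\ x\neq x_c,\ |\arg(x-x_c)|>\pi/3\}$ with $\rho>0$. Suppose also that it equals a polynomial plus $(C+o(1))(1-x/x_c)^{\theta}$ as $x\to x_c$ in this domain, where $C\ne0$ and $\theta\notin\mathbb{Z}$. Then its $n$th coefficient is asymptotic to $Cn^{-\theta-1}x_c^{-n}/\Gamma(-\theta)$.

The functions $f$ and $g$ need not be analytic at $1$. This will not matter, because their arguments stay in the closed unit disc, just as they do in the study of the total progeny~\cite[Appendix]{Janson}.

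\subsection{Generating functions}
Let
\[
p(x)=\E{x^{|T|};X=0},\quad H(x,s)=\E{x^{|T|}s^Y},\quad w(x)=H(x,0),\quad \tau(x)=H(x,1),
\]
so that $\Prob{A_n}=[x^n]w/\Prob{|T|=n}$. As in \eqref{eq:fixed}, we have $H(x,s)=p(x)+Z(x,p(x),s)$ and $p(x)=L(x,p(x))$. Hence
\begin{equation}\label{eq:Hx}
x\Phi(s,H)=sH+p(1-s),\qquad\text{and in particular}\qquad p=xg(0)f(w).
\end{equation}
Put $\sigma(x)=S(x,p(x))$ and $\eta(x)=H(x,\sigma(x))$. These series have non-negative coefficients, and at $x=1$ they give the constants of Section~\ref{sec:GW}. From now on $\Phi$ and its derivatives are evaluated at $(\sigma,\eta)$ unless we say otherwise. We write
\[
a=x\Phi_{sh},\qquad b=x\Phi_{ss},\qquad c=x\Phi_{hh},\qquad\Delta=(1-a)^2-bc.
\]
By \eqref{eq:system},
\begin{equation}\label{eq:three}
\sigma=x\Phi_h,\qquad \eta=p+x\Phi_s,\qquad x\Phi=\sigma\eta+p(1-\sigma).
\end{equation}
Eliminating $p$ gives
\begin{equation}\label{eq:two}
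\sigma=x\Phi_h,\qquad\eta=x\Phi+x(1-\sigma)\Phi_s,
\end{equation}
a system whose Jacobian determinant in $(\sigma,\eta)$ is $(1-\sigma)\Delta$. Eliminating $x$ as well gives
\begin{equation}\label{eq:curve}
\Lambda(\eta)=(1-\sigma)(1-a),\qquad\text{where }\Lambda(h)=1-\frac{hf'(h)}{f(h)}\text{ and }a=\frac{\sigma g'(\sigma)}{g(\sigma)}.
\end{equation}
For $h>0$, the quantity $hf'(h)/f(h)$ is the mean of an exponential tilt of $N$. So $\Lambda'<0$, and we also have $\Lambda(1)=0$ and $\Lambda'(1)=-\Sigma^2$. Finally, differentiating \eqref{eq:three} gives
\begin{equation}\label{eq:diff}
(1-\sigma)\,dp=\Phi\,dx,\qquad (1-a)\,d\sigma-c\,d\eta=\sigma\frac{dx}x,\qquad(1-a)\,d\eta-b\,d\sigma=\frac\eta{1-\sigma}\frac{dx}x,
\end{equation}
and hence
\begin{equation}\label{eq:dx}
\frac{dx}{d\sigma}=\frac{x(1-\sigma)\Delta}{c\eta+(1-a)\sigma(1-\sigma)}.
\end{equation}

Let $x_c\ge1$ be the radius of convergence of $p(x)$. The next lemma recovers the criterion of~\cite{CH}.

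\begin{lemma}\label{lem:radius}
We have $x_c<\infty$. At $x_c$ we have $w\le\eta\le1$, $\sigma\le1$ and $a+\sqrt{bc}\le1$.
\begin{enumerate}
\item If $\kappa\le1$ then $x_c=1$, $\sigma(1)=\eta(1)=1$, $p(1)=1-\alpha$ and $w(1)=w_*$.
\item If $\kappa>1$ then $x_c>1$, $\sigma(x_c)<1$, $\eta(x_c)<1$ and $\Delta(x_c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<x<x_c$. The identity $p'=\Phi+\sigma p'$ shows that $\sigma<1$, and then $\sigma=x\Phi_h$ shows that $\eta<\infty$. By \eqref{eq:diff}, $(1-a)\sigma'>c\eta'$ and $(1-a)\eta'>b\sigma'$, so $a+\sqrt{bc}<1$. Then \eqref{eq:curve} gives $\eta<1$. As $\eta\ge p\ge xg(0)f(0)$, it follows that $x_c<\infty$, and the bounds at $x_c$ follow by monotone convergence. In particular $a(x_c)<1$. So by \eqref{eq:curve}, $\sigma(x_c)=1$ if and only if $\eta(x_c)=1$, and in that case $x_c=1$ by \eqref{eq:three}.

If $\sigma(1)=1$, it follows that $x_c=1$ and $\eta(1)=1$, and that $\kappa=a+\sqrt{bc}\le1$. The values of $p(1)$ and $w(1)$ come from \eqref{eq:three} and \eqref{eq:Hx}.

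Now suppose that $\sigma=\sigma(1)<1$, so that $\eta=\eta(1)<1$. We claim that $\kappa>1$. We may assume that $\alpha<1$ and that $\beta$ and $\Sigma$ are finite. Along the segment from $(\sigma,\eta)$ to $(1,1)$, the function $K_h$ is strictly convex and vanishes at both ends. The function $K_s$ is convex, starts at $0$ and ends at $p-(1-\alpha)$, which is non-negative by \eqref{eq:liminf}. Taking derivatives at $(1,1)$, we get
\[
\Sigma^2(1-\eta)>(1-\alpha)(1-\sigma),\qquad\beta(1-\sigma)\ge(1-\alpha)(1-\eta).
\]
Multiplying these gives $\kappa>1$.

By Lemma~\ref{lem:branch}, $\Delta(1)>0$. The implicit function theorem, applied to \eqref{eq:two}, shows that $\sigma$, $\eta$ and $p=\eta-x\Phi_s$ are analytic at $1$. By Pringsheim's theorem $x_c>1$, and so $\sigma(x_c),\eta(x_c)<1$. The same two theorems, used at $x_c$, show that $\Delta(x_c)=0$.
\end{proof}

We next show that there are no other singularities on the circle of convergence.

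\begin{lemma}\label{lem:arc}
Let $|x_0|=x_c$ and $x_0\ne x_c$. Then $w$ extends analytically to a neighbourhood of $x_0$. In the setting of Theorem~\ref{thm:window}, where $x_c=1$, let $s_n\in[0,1]$ tend to $1$. Then for large $n$ the series $w(x)$ and $H(x,s_n)$ associated with $P^{(n)}$ extend analytically to a fixed neighbourhood of $x_0$, and are uniformly bounded there.
\end{lemma}

\begin{proof}
By \eqref{eq:size}, all but finitely many coefficients of $p$ are positive. The same is then true of $\eta$, $w$, $\tau$ and $\sigma=xg(\sigma)f'(\eta)$. So $\sigma$, $\eta$ and $w$ are strictly smaller in modulus at $x_0$ than at $x_c$. It follows that $|a|+\sqrt{|bc|}<1$ at $x_0$, and so $(1-\sigma)\Delta\ne0$ there. By \eqref{eq:two}, the functions $\sigma$, $\eta$ and $p$ extend analytically near $x_0$.

We cannot simply invert $p=xg(0)f(w)$, since $f'(w(x_0))$ might vanish. Instead, consider the series $Q(x)=(H(x,\sigma)-H(x,0))/\sigma=(\eta-w)/\sigma$. It has non-negative coefficients and converges at $x_c$. It satisfies $E(x,Q(x))=0$, where
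\begin{align*}
E(x,Q)&=\sigma^{-2}\bigl(xg(0)f(\eta-\sigma Q)-p\bigr)\\
&=-Q+x\int_0^1(1-\theta)\,(\Phi_{ss}+2Q\Phi_{sh}+Q^2\Phi_{hh})\bigl((1-\theta)\sigma,\ \eta-\theta\sigma Q\bigr)\,d\theta.
\end{align*}
The second line is Taylor's formula at $(\sigma,\eta)$, simplified using \eqref{eq:three}. It shows that $E$ is analytic near $(x_0,Q(x_0))$. Put $B(x,s)=x\Phi_h(s,H(x,s))$, so that $B(x,\sigma)=\sigma$. Then
\[
\partial_QE(x,Q(x))=-\frac{B(x,0)}\sigma=\widetilde B(x)-1,\qquad\text{where }\widetilde B(x)=\frac{B(x,\sigma)-B(x,0)}\sigma.
\]
The series $\widetilde B$ has non-negative coefficients, and $\widetilde B(x_c)<1$ because $B(x_c,0)>0$. Hence $\partial_QE\ne0$ at $(x_0,Q(x_0))$. So $Q$ extends analytically, and so does $w=\eta-\sigma Q$.

For the last assertion, note that at $s=1$ equation \eqref{eq:Hx} reads $xf(\tau)-\tau=0$. Its derivative in $\tau$ is non-zero at $x_0$, since $|\tau(x_0)|<1$. Consider in turn the equations for $(\sigma,\eta)$, for $Q$ and for $H(\cdot,s_n)$ associated with $P^{(n)}$. Near the relevant point, each converges uniformly to the corresponding non-degenerate equation for $P$. So for large $n$ each has a locally unique analytic solution on a fixed disc about $x_0$, and these solutions converge uniformly. The power series associated with $P^{(n)}$ converge coefficientwise, and are bounded by $1$ in the unit disc, so they converge locally uniformly there. For large $n$ they therefore agree with the local solutions on an open set, and are continued by them.
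\end{proof}

When $\kappa\le1$, we study the singularity at $1$ by using $\eps=1-\sigma$ as a parameter. Let $\eps$ be small and complex, with $|\arg\eps|<2\pi/5$, so that $|\sigma|<1$. We have $\Lambda'(h)\to-\Sigma^2$ as $h\to1$ within the unit disc, so $\Lambda$ is injective on the part of the disc near $1$. By Rouch\'e's theorem, \eqref{eq:curve} has a unique solution $\eta$ there. It is analytic in $\eps$, and
\[
1-\eta=v\eps+o(\eps).
\]
Define $x$ and $p$ as functions of $\eps$ by the first two equations of \eqref{eq:three}; the third then holds too. As $\eps\to0$ we have $(x,p)\to(1,1-\alpha)$, and \eqref{eq:diff} and \eqref{eq:dx} give
\begin{equation}\label{eq:local}
\frac{dx}{d\eps}=-(1+o(1))\frac{\eps\Delta}{\Sigma^2},\qquad\frac{dp}{d\eps}=-(1+o(1))\frac{\Delta}{\Sigma^2}.
\end{equation}
By Lemma~\ref{lem:radius}, the values of our power series at real $x$ slightly less than $1$ lie on this curve. For such $x$ we also have
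\begin{equation}\label{eq:w}
w=f^{-1}\!\left(\frac{p}{xg(0)}\right),
\end{equation}
where $f^{-1}$ is the analytic inverse of $f$ near $w_*$.

\subsection{The three phases}\label{sec:phases}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
\textbf{Case $\kappa<1$.} Here $\Delta\to\Theta>0$ as $\eps\to0$. Integrating \eqref{eq:local} gives
\[
1-x\sim\frac{\Theta\eps^2}{2\Sigma^2},\qquad 1-\alpha-p\sim\frac{\Theta\eps}{\Sigma^2}.
\]
By Rouch\'e's theorem, the first relation can be inverted analytically for small $1-x$ with $|\arg(1-x)|\le2\pi/3$. Then \eqref{eq:w} continues $w$ to this sector, where
\[
w_*-w\sim\frac{\sqrt{2\Theta(1-x)}}{\Sigma\omega}.
\]
Lemma~\ref{lem:arc}, the transfer theorem and \eqref{eq:size} now give $\Prob{A_n}\to\sqrt\Theta/\omega$.

\textbf{Case $\kappa=1$.} The first assertion follows from Theorem~\ref{thm:window}, proved below, because $\Psi_0(0)=-\Ai'(0)=3^{-1/3}/\Gamma(1/3)$. Suppose that one of the third moments is infinite, and let $x\uparrow1$ through real values. Since $a\le\alpha$ and $(1-\alpha)^2=g''(1)f''(1)$, we have
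\[
\frac\Delta\eps\ge\frac{g''(1)f''(1)-g''(\sigma)f''(\eta)}\eps\to\infty.
\]
By \eqref{eq:local}, $(1-x)/\eps^3\to\infty$. Now $w'\sim p'/\omega\sim1/(\omega\eps)$, so $(1-x)^{1/3}w'(x)\to\infty$. But if $\Prob{A_n}=O(n^{-1/6})$, then \eqref{eq:size} would give $w'(x)=O((1-x)^{-1/3})$.

\textbf{Case $\kappa>1$.} By Lemma~\ref{lem:radius}, $\Phi$ is analytic near $(\sigma(x_c),\eta(x_c))$. So \eqref{eq:curve} defines $\eta$, and hence $x=\sigma/\Phi_h$, as analytic functions of $\sigma$ near $\sigma_c=\sigma(x_c)$. At $\sigma_c$ we have $\Delta=0$, so $dx/d\sigma=0$ by \eqref{eq:dx}, and $d\eta/d\sigma=(1-a)/c>0$ by \eqref{eq:diff}. Consequently $da/d\sigma>0$ and $d(bc)/d\sigma\ge0$ at $\sigma_c$. Thus $d\Delta/d\sigma<0$ and $d^2x/d\sigma^2<0$ there.

It follows that $\sigma_c-\sigma$ is an analytic function of $\sqrt{x_c-x}$ with positive linear coefficient. The function $p'(x)=\Phi/(1-\sigma)$ has positive derivative in $\sigma$ at $\sigma_c$. Integrating, we get
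\[
p(x)=p(x_c)-p'(x_c)(x_c-x)+C_1(x_c-x)^{3/2}+O((x_c-x)^2),\qquad C_1>0.
\]
Since $0<w(x_c)<1$, we may invert $p=xg(0)f(w)$ near $x_c$, and $w$ has an expansion of the same form. By Lemma~\ref{lem:arc} and the transfer theorem,
\begin{equation}\label{eq:super}
[x^n]w\sim C_2\,n^{-5/2}x_c^{-n},\qquad C_2>0.
\end{equation}
It remains only to divide by \eqref{eq:size}.
\end{proof}

By \eqref{eq:dx}, the constant $x_c$ in the last case is the value of $\sigma/(g(\sigma)f'(\eta))$ at its first stationary point along the curve \eqref{eq:curve}. For a $\Po(1)$ tree with $\Po(\alpha)$ arrivals and $\alpha>1/2$, this point is $\sigma=1/(2\alpha)$, and $\log x_c=\alpha-1/(4\alpha)-\log(2\alpha)$.

\subsection{The critical window}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Unless we say otherwise, all functions in this proof are those associated with $P^{(n)}$. We write $\alpha_n$, $\beta_n$ and $v_n$ for its parameters, while $v$, $\gamma$ and $\omega$ refer to $P$. By hypothesis, the generating function of $P^{(n)}$ and its first three derivatives converge uniformly on the closed unit disc. So the parametrisation by $\eps$ and the estimates \eqref{eq:local} are valid uniformly for large $n$. Below, $o(\cdot)$ refers to the joint limit $n\to\infty$, $\eps\to0$.

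\textbf{Expansion in $\eps$.} By \eqref{eq:local}, $x=1+O(\eps^2)$. With the third derivatives taken at $(1,1)$ for the limiting law, we therefore have
\begin{align*}
a&=\alpha_n-(\Phi_{ssh}+v\Phi_{shh})\eps+o(\eps),\\
b&=\beta_n-(\Phi_{sss}+v\Phi_{ssh})\eps+o(\eps),\\
c&=\Sigma^2-(\Phi_{shh}+v\Phi_{hhh})\eps+o(\eps).
\end{align*}
Now $1-\alpha=\Sigma^2v$ and $\beta=\Sigma^2v^2$, while $\gamma=\Phi_{sss}+3v\Phi_{ssh}+3v^2\Phi_{shh}+v^3\Phi_{hhh}$. Hence $\Delta=\Theta_n+\Sigma^2\gamma\eps+o(\eps)$. Integrating \eqref{eq:local}, we obtain
\begin{align}
1-x&=\frac{\Theta_n}{2\Sigma^2}\eps^2+\frac\gamma3\eps^3+o\bigl(|\eps|^3+|\Theta_n\eps^2|\bigr),\label{eq:xexp}\\
1-\alpha_n-p&=\frac{\Theta_n}{\Sigma^2}\eps+\frac\gamma2\eps^2+o\bigl(|\eps|^2+|\Theta_n\eps|\bigr).\label{eq:pexp}
\end{align}

\textbf{Continuation near $1$.} Fix $r\ge0$, and put $s_n=e^{-r/\ell_n}$ and $\delta=1-s_n$. For a large constant $M$ and a small constant $\rho$, let
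\[
D_n=\{x:\ M/n\le|1-x|\le\rho,\ |\arg(1-x)|\le2\pi/3\}.
\]
For $x\in D_n$ set
\[
\eps_0=\bigl(3(1-x)/\gamma\bigr)^{1/3},\qquad\psi_0=\sqrt{2(1-x)}/\Sigma.
\]
On $D_n$ we have $|\Theta_n|+\delta\le CM^{-1/3}|\eps_0|$, with $C$ depending only on $r$, $t$ and the limiting laws. So if $M$ and $n$ are large and $\rho$ is small, then $\gamma\eps^3/3$ dominates the other terms on the right of \eqref{eq:xexp} for $\eps$ near $\eps_0$. By Rouch\'e's theorem there is a unique solution $\eps=\eps(x)$ with $|\eps-\eps_0|\le|\eps_0|/10$, and it is analytic in $x$.

This defines $p$ on $D_n$, and we define $w$ there by \eqref{eq:w}. Let $w_n$ be the constant obtained by putting $x=1$ and $p=1-\alpha_n$ in \eqref{eq:w}. Then
\begin{equation}\label{eq:wexp}
w_n-w=\frac{1-\alpha_n-p}\omega+o(\eps^2).
\end{equation}

Next we look for a solution of \eqref{eq:Hx}, with $s=s_n$, of the form $H=1-v_n\delta-\psi$ with $|\psi-\psi_0|\le|\psi_0|/10$. All such $H$ lie in the unit disc, since $|\arg\psi_0|\le\pi/3$. We have $\delta=O(\eps)$ and $\psi=O(|\eps|^{3/2})$. Expanding $\Phi$ to third order at $(1,1)$ therefore turns \eqref{eq:Hx} into
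\[
\frac{\Sigma^2}2\psi^2=(1-x)-(1-\alpha_n-p)\delta+\frac{\Theta_n}{2\Sigma^2}\delta^2+\frac\gamma6\delta^3+o(\eps^3).
\]
On the right the term $1-x$ dominates. So Rouch\'e's theorem again gives a unique solution $\psi(x)$, analytic in $x$. Substituting \eqref{eq:xexp} and \eqref{eq:pexp}, we find that
\begin{equation}\label{eq:psi}
\frac{\Sigma^2}2\psi^2=(\eps-\delta)^2\left(\frac{\Theta_n}{2\Sigma^2}+\frac\gamma6(2\eps+\delta)\right)+o(\eps^3).
\end{equation}

We must check that these solutions continue the power series. For the limiting law $P$ and real $x\uparrow1$, we have $1-\sigma(x)\sim\eps_0$ by \eqref{eq:xexp}, and $1-\tau(x)\sim\psi_0$ because $\tau=xf(\tau)$. Fix a compact real interval in $(1-\rho,1)$ which is close enough to $1$. On it, the series $\sigma$, $\eta$, $w$ and $H(\cdot,s_n)$ converge uniformly to the series $\sigma$, $\eta$, $w$ and $\tau$ of the limiting law. For large $n$ their values thus lie in the regions where we have shown uniqueness. They coincide with our solutions on the interval, and hence on the part of $D_n$ inside the unit disc.

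\textbf{Extracting coefficients.} Let $\mathcal H$ be the contour which comes in from $\infty e^{-2\pi i/3}$, follows the circle $|z|=M$ anticlockwise, and goes out to $\infty e^{2\pi i/3}$. Apply Cauchy's formula to $w-w_n$ and to $H(\cdot,s_n)-1+v_n\delta$. As the contour, take the curve $x=1-z/n$, $z\in\mathcal H$, closed by an arc of a fixed circle of radius slightly greater than $1$. This is permitted by the previous step, Lemma~\ref{lem:arc} and compactness, and the arc contributes an exponentially small amount.

For fixed $z\in\mathcal H$, \eqref{eq:xexp} shows that $\ell_n\eps\to\xi$, where $\xi$ is the root near $(3z)^{1/3}$ of
\[
\xi^3/3+t\xi^2=z.
\]
By \eqref{eq:pexp}, \eqref{eq:wexp} and \eqref{eq:psi},
\[
\ell_n^2(w_n-w)\to\frac\gamma\omega\Bigl(2t\xi+\frac{\xi^2}2\Bigr),\qquad\Sigma\sqrt{3n}\,\psi\to(\xi-r)\sqrt{6t+2\xi+r}.
\]
The left-hand sides are $O(|z|^{2/3})$ and $O(|z|^{1/2})$ respectively, uniformly in $n$. Moreover $x^{-n-1}\to e^z$, and $|x|^{-n}$ decays exponentially in $|z|$ on the two rays, again uniformly. We may therefore use dominated convergence. After integrating by parts, we get
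\begin{align}
n^{5/3}[x^n]w&\to\frac{\gamma^{1/3}}\omega\cdot\frac1{2\pi i}\int(\xi+2t)\,e^{\xi^3/3+t\xi^2}\,d\xi,\label{eq:lim1}\\
n^{3/2}[x^n]H(x,s_n)&\to\frac{\sqrt3}\Sigma\cdot\frac1{2\pi i}\int\frac{\xi+2t}{\sqrt{6t+2\xi+r}}\,e^{\xi^3/3+t\xi^2}\,d\xi.\label{eq:lim2}
\end{align}
The integrals are over the image of $\mathcal H$, which runs from $\infty e^{-2\pi i/9}$ to $\infty e^{2\pi i/9}$. If $M$ is large then $\operatorname{Re}(6t+2\xi)\ge1$ on this contour.

Recall that $\Ai(u)=\frac1{2\pi i}\int e^{\zeta^3/3-u\zeta}\,d\zeta$ along such a contour. The substitution $\xi=\zeta-t$ gives
\[
\frac1{2\pi i}\int(\xi+2t)\,e^{\xi^3/3+t\xi^2-(6t+2\xi)y}\,d\xi=\Psi_t(y).
\]
Taking $y=0$, and using \eqref{eq:lim1} and \eqref{eq:size}, proves the first assertion of the theorem. In \eqref{eq:lim2} we write
\[
(6t+2\xi+r)^{-1/2}=\int_0^\infty e^{-(6t+2\xi+r)y}\frac{dy}{\sqrt{\pi y}}
\]
and apply Fubini's theorem. Dividing by \eqref{eq:size}, we conclude that for every $r\ge0$,
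\[
\E{e^{-rY_n/\ell_n}}\to\int_0^\infty e^{-ry}\sqrt{6/y}\;\Psi_t(y)\,dy.
\]
The right-hand side is continuous in $r$ and equals $1$ at $r=0$. The second assertion follows from the continuity and uniqueness theorems for Laplace transforms.
\end{proof}

\section{Generalisations}\label{sec:gen}

\subsection{A fixed number of cars}
Theorem~\ref{thm:window} carries over to the arrivals used in Theorem~\ref{thm:LP}.

\begin{cor}
Let $N$ be as in Theorem~\ref{thm:window}, and let $m_n$ cars start from independent uniform vertices of $T_n$. Suppose that $\alpha_n=m_n/n\to1/(1+\Sigma)$. Define $\gamma$ and $\omega$ using $P\sim\Po(1/(1+\Sigma))$, and put $\Theta_n=(1-\alpha_n)^2-\Sigma^2\alpha_n^2$. If $\ell_n\Theta_n/(2\gamma\Sigma^2)\to t$, then both conclusions of Theorem~\ref{thm:window} hold.
\end{cor}

\begin{proof}
As in~\cite{GP}, we compare with Poisson arrivals. Given their total number, Poisson arrivals are independent and uniform. So we can couple our arrivals to lie between $\Po(\alpha_n-n^{-2/5})$ and $\Po(\alpha_n+n^{-2/5})$ arrivals at every vertex, except with probability $O(e^{-cn^{1/5}})$ for some $c>0$. The number of lost cars is increasing in the arrivals, and both Poisson sequences satisfy the hypotheses of Theorem~\ref{thm:window} with the same $t$.
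\end{proof}

For uniform labelled trees we have $\Sigma=\gamma=1$ and $\omega=1/2$. At $t=0$ we recover the critical asymptotics of~\cite{LP}. Taking $m_n=\lfloor n/2-tn^{2/3}\rfloor$, we see that $\sqrt{6/y}\,\Psi_t(y)$ is the density, at time $-2t$, of the limiting process of lost cars constructed in~\cite{CC}.

\subsection{Infinite variance}
If $\lambda=1$ and $\Sigma=\infty$ then $\kappa=\infty$. The proof of \eqref{eq:super} does not need a finite variance, since it uses \eqref{eq:size} only to see that $\Prob{|T|=n}>0$ for large $n$. So on any aperiodic critical tree of infinite variance,
\[
\Prob{A_n}\sim\frac{C\,n^{-5/2}x_c^{-n}}{\Prob{|T|=n}}\qquad\text{for some }C>0\text{ and }x_c>1.
\]

\subsection{Further questions}
Theorem~\ref{thm:window} concerns the number of lost cars at a single point of the window. We expect the joint convergence with the cluster sizes, proved in~\cite{CC} for uniform labelled trees, to hold under the same assumptions, but we have not shown this. The coupling of~\cite{ContatFrozen} and the scaling limits of fully parked trees in~\cite{CCuniv} seem natural tools. We have also not determined the order of $\Prob{A_n}$ when $\kappa=1$ and a third moment is infinite, nor treated arrivals which depend on the degree.

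\begin{thebibliography}{99}

\bibitem{ACCH}
D.~Aldous, A.~Contat, N.~Curien and O.~H\'enard.
Parking on the infinite binary tree.
\emph{Probab. Theory Related Fields}, 187, 2023.

\bibitem{BBJ}
R.~Bahl, P.~Barnet and M.~Junge.
Parking on supercritical Galton--Watson trees.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 18, 2021.

\bibitem{BMJ}
M.~Bousquet-M\'elou and A.~Jehanne.
Polynomial equations with one catalytic variable, algebraic series and map enumeration.
\emph{J. Combin. Theory Ser. B}, 96:623--672, 2006.

\bibitem{Chen}
L.~Chen.
Enumeration of fully parked trees.
Preprint, \texttt{arXiv:2103.15770}.

\bibitem{ChenContat}
L.~Chen and A.~Contat.
Parking on supercritical geometric Bienaym\'e--Galton--Watson trees.
Preprint, \texttt{arXiv:2402.05612}.

\bibitem{CG}
Q.~Chen and C.~Goldschmidt.
Parking on a random rooted plane tree.
\emph{Bernoulli}, 27:93--106, 2021.

\bibitem{Contat}
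A.~Contat.
Sharpness of the phase transition for parking on random trees.
\emph{Random Structures Algorithms}, 61, 2022.

\bibitem{ContatFrozen}
A.~Contat.
Parking on trees with a (random) given degree sequence and the frozen configuration model.
Preprint, \texttt{arXiv:2312.04472}.

\bibitem{CC}
A.~Contat and N.~Curien.
Parking on Cayley trees and frozen Erd\H{o}s--R\'enyi.
\emph{Ann. Probab.}, 51, 2023.

\bibitem{CCuniv}
A.~Contat and N.~Curien.
Universality for catalytic equations and fully parked trees.
Preprint, \texttt{arXiv:2503.17348}.

\bibitem{CH}
N.~Curien and O.~H\'enard.
The phase transition for parking on Galton--Watson trees.
\emph{Discrete Anal.}, Paper No.~1, 2022.

\bibitem{DNY}
M.~Drmota, M.~Noy and G.-R.~Yu.
Universal singular exponents in catalytic variable equations.
\emph{J. Combin. Theory Ser. A}, 185, 2022.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}.
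Cambridge University Press, 2009.

\bibitem{GP}
C.~Goldschmidt and M.~Przykucki.
Parking on a random tree.
\emph{Combin. Probab. Comput.}, 28:23--45, 2019.

\bibitem{Janson}
S.~Janson.
Random cutting and records in deterministic and random trees.
\emph{Random Structures Algorithms}, 29:139--179, 2006.

\bibitem{Jones}
O.~D.~Jones.
Runoff on rooted trees.
\emph{J. Appl. Probab.}, 56, 2019.

\bibitem{KW}
A.~Konheim and B.~Weiss.
An occupancy discipline and applications.
\emph{SIAM J. Appl. Math.}, 14:1266--1274, 1966.

\bibitem{LP}
M.-L.~Lackner and A.~Panholzer.
Parking functions for mappings.
\emph{J. Combin. Theory Ser. A}, 142:1--28, 2016.

\bibitem{Panholzer}
A.~Panholzer.
Parking function varieties for combinatorial tree models.
Preprint, \texttt{arXiv:2007.14676}.

\end{thebibliography}

\end{document}
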